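\documentclass[12pt,tightenlines,onecolumn,amsmath,amssymb,nofootinbib,prd]{revtex4}
\newcommand{\R}{{\cal R}}
\newcommand{\Y}{{\sf Y}}
\newcommand{\Imag}{\mathop{\rm Im}}

\begin{document}

\title{Exact spectra and polarization of gravitational waves
from an initially anisotropic universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the spectra of the inflaton and of both gravitational wave
polarizations in the anisotropic vacuum of a Bianchi I universe with a regular
beginning. For an exponential potential, a constant rotation removes the
scalar-tensor mixing exactly, which gives a consistency relation for the cross
spectrum. In the Kasner-de Sitter limit, both tensor spectra are given at all
momenta by one convergent series. We then derive the high momentum behavior in
every direction, with error estimates. The asymmetry
$P_+/P_\times=1-2m/(\sqrt3H_0)$ reported for a massive inflaton is absent. For
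non-planar modes at an angle $\vartheta$ to the axis, the Kasner-de Sitter ratio
is $1+\frac{315}{8}(H_0/k)^6\sin^4\vartheta$ to leading order. For planar modes
the two tensor spectra, previously found to oscillate together, oscillate in
antiphase. These gravitational waves have a linear polarization of order one,
which does not decay with $k$. Both asymptotic results are obtained to all
orders in the slow-roll parameter of power-law inflation.
\end{abstract}
\maketitle

\section{Introduction}

The cosmic microwave background (CMB) is close to statistically isotropic, but
several features on the largest angular scales are still debated
\cite{planck}. They motivate the study of a short period of inflation that
began with a large shear. The shear soon decays \cite{wald}, while the
fluctuations present at that time can retain a memory of it.

Perturbation theory on Bianchi I backgrounds was developed in
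Refs.~\cite{gcp,ppu,gkp}. With a planar symmetry, one tensor polarization
$H_\times$ propagates alone and the other, $H_+$, mixes with the inflaton mode
$V$. One branch of backgrounds starts from a Milne horizon and admits an
adiabatic state, called the anisotropic vacuum. Kim and Minamitsuji \cite{km}
computed the spectra in this state by WKB matching. Their main conclusion was
that the mixing gives
\begin{equation}\label{old}
P_+/P_\times\simeq1-\frac{2m}{\sqrt3H_0}
\end{equation}
at high momentum in every direction, where $m$ is the inflaton mass and $H_0$
the inflationary Hubble rate. They also found a correction of order
$(H_0/k)^{3/2}$ for non-planar modes. For planar modes they found an
oscillation of order one, with the same leading phase in all three spectra.

Later analytic work on this state has mostly concerned a single scalar field.
The same authors showed that its first non-planar correction is in fact of
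order $(H_0/k)^6$ \cite{km2}, while still relying on the factor (\ref{old})
for the effect of mixing. Dey, Kovetz and Paban studied the planar scalar modes
and their backreaction \cite{dkp}. Blanco-Pillado and Minamitsuji used the
black hole form of the background to propose other initial states \cite{bm}.
Gravitational waves on triaxial backgrounds were studied by approximate and
numerical methods in Ref.~\cite{fns}.

Our purpose is to treat the coupled metric and inflaton perturbations with
controlled errors. We diagonalize them exactly for power-law inflation,
Eq.~(\ref{mix}), and obtain both Kasner-de Sitter tensor spectra at all momenta,
Eq.~(\ref{exact}). We show that Eq.~(\ref{old}) does not hold and find the
asymmetry that replaces it. This is Eq.~(\ref{ratio}) for non-planar modes and
Eq.~(\ref{pol}) for planar modes, where it is of order one. The formulas of
Refs.~\cite{km2,dkp} for a test scalar are recovered as special cases.

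Several tools come from black hole physics. Our backgrounds are continuations
of Chamblin-Reall branes \cite{cr}, which are dimensional reductions of AdS
branes \cite{ks}. One scalar fluctuation of these branes is known to obey the
massless wave equation \cite{bgjp}. The map between the two polarizations is a
form of Chandrasekhar's transformation \cite{chandra}, whose consequences for
AdS$_4$ correlators were worked out in Refs.~\cite{bakas,gv}. The argument that
removes the first-order non-planar correction parallels one used for thermal
spectral functions \cite{ch}. We derive what we need from these ideas directly
in the canonical cosmological variables.

Section II describes the backgrounds. Section III contains the quantization and
the exact results. Sections IV and V treat the non-planar and planar modes, and
Sec.~VI concludes. The longer derivations are in the appendices.

\section{Background}

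We take Einstein gravity with a canonical scalar of smooth potential $U(\phi)$,
set $M_p=1$, and write
\begin{equation}
ds^2=-d\tau^2+a^2dx_1^2+b^2(dx_2^2+dx_3^2).
\end{equation}
Let $H_a=\dot a/a$, $H_b=\dot b/b$ and
\begin{equation}
\Delta=H_a-H_b,\qquad g=a^2/b^2,\qquad \gamma=\dot\phi/H_b .
\end{equation}
The field equations are
\begin{gather}
\partial_\tau(ab^2H_a)=\partial_\tau(ab^2H_b)=ab^2U,\qquad
\partial_\tau(ab^2\dot\phi)=-ab^2U_\phi,\label{bg}\\
U=3H_b^2+2H_b\Delta-\tfrac12\gamma^2H_b^2 .\label{con}
\end{gather}
On the regular branch, $a$ is a smooth odd function of $\tau$, and $b$ and
$\phi$ are smooth and even. We set $\dot a(0)=\kappa$, $b(0)=1$ and
$\phi(0)=\phi_0$, and consider times during which $U>0$. Then
Eq.~(\ref{bg}) gives $\Delta=\kappa/(ab^2)>0$ and $H_b>0$. It also shows that
$\gamma$ and $H_b\Delta$ are finite at $\tau=0$. We use two conformal times,
\begin{equation}
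d\eta=\frac{d\tau}{a},\qquad y=\int_0^\tau\frac{d\tau}{b},
\end{equation}
and a prime denotes $d/d\eta$. The initial horizon is at $\eta=-\infty$, $y=0$.

For the potential $U=U_0e^{\lambda(\phi-\phi_0)}$ with $\lambda\ge0$, define
\begin{equation}
\epsilon=\frac{\lambda^2}{2}<1,\qquad n=2\nu=\frac{3-\epsilon}{1-\epsilon}.
\end{equation}
Choose the unit of length so that $U_0=n(n-1)/2$. Substitution shows that the
regular solution is
\begin{equation}\label{sol}
b=z^{(1-n)/2},\qquad g=1-z^n,\qquad z'=-g,\qquad \phi=\phi_0-\lambda\ln b,
\end{equation}
where $z$ decreases from 1 to 0. On this solution
\begin{equation}
\kappa=\frac n2,\qquad \gamma=-\lambda,\qquad
aH_b=\frac{(n-1)g}{2z},\qquad a\Delta=\frac n2z^{n-1}.
\end{equation}
At late times it approaches isotropic power-law inflation with
$-\dot H/H^2=\epsilon$. The total range of $y$ is
\begin{equation}\label{L}
L=\int_0^1\frac{dz}{\sqrt{1-z^n}}
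=\frac{\sqrt\pi\,\Gamma(1+1/n)}{\Gamma(1/2+1/n)} .
\end{equation}
The case $\epsilon=0$, $n=3$ is the Kasner-de Sitter universe with $H_0=1$. To
pass to the normalization of Refs.~\cite{km,km2}, replace each of our momenta
$k_i$ by $k_i/(2^{1/3}H_0)$. We use that normalization whenever a formula
displays $H_0/k$.

\section{Perturbations}

\subsection{Equations of motion}

Take the comoving momentum to be $(k_1,k_2,0)$ with $k_1>0$ and $k_2\geq0$. Put
\begin{gather}
k^2=k_1^2+k_2^2,\qquad r=\frac{k_2^2}{k^2}=\sin^2\vartheta,\qquad
q=\frac{k_1}{\kappa},\nonumber\\
\Omega^2=k_1^2+gk_2^2,\qquad s=\frac{gk_2^2}{\Omega^2},\qquad
S=\frac{s\Delta}{2H_b+s\Delta}.
\end{gather}
Our starting point is the set of linear equations for the canonical modes
derived in Refs.~\cite{gcp,gkp}, with the variables normalized as in
Ref.~\cite{km}. For $Y=H_\times$ and for $Y=(V,H_+)^T$ they read
\begin{equation}\label{eom}
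b^{-2}(b^2Y')'+(\Omega^2+a^2E)Y=0 .
\end{equation}
After using $\dot H_b=H_b\Delta-\dot\phi^2/2$, the coefficients
are\footnote{In the first denominator of $\omega_{22}^2$ in the arXiv text of
Ref.~\cite{km}, $2H_b^2p_1^2$ should read $2H_bp_1^2$, as dimensions require.}
\begin{align}
E_\times&=\Delta^2s(2-3s),\nonumber\\
E_{11}&=\gamma^2H_b\big(H_b+2H_a-\tfrac12\gamma^2H_b\big)
 +2\gamma U_\phi+U_{\phi\phi}\nonumber\\
&\quad+S\gamma\big[\gamma H_b(\gamma^2H_b-4H_b-2H_a)-2U_\phi\big]
 -\gamma^2\big(1+\tfrac12\gamma^2\big)S^2H_b^2,\nonumber\\
E_{12}&=\sqrt2S\big[\gamma H_b^2\big(\tfrac12\gamma^2-3\big)-U_\phi
 -\gamma\big(1+\tfrac12\gamma^2\big)SH_b^2\big],\nonumber\\
E_{22}&=4SH_b\Delta-(2+\gamma^2)S^2H_b^2 .
\end{align}
With the constraint (\ref{con}), the $2\times2$ matrix becomes
\begin{equation}\label{E}
E={\cal E}\begin{pmatrix}\gamma^2&\sqrt2\gamma\\ \sqrt2\gamma&2\end{pmatrix}
+\begin{pmatrix}\mu-2\gamma S{\cal J}&-\sqrt2S{\cal J}\\
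-\sqrt2S{\cal J}&0\end{pmatrix},
\end{equation}
where
\begin{equation}
{\cal E}=2SH_b\Delta-\big(1+\tfrac12\gamma^2\big)S^2H_b^2,\quad
{\cal J}=U_\phi+\gamma U,\quad
\mu=U_{\phi\phi}+2\gamma U_\phi+\gamma^2U .
\end{equation}
Since $0\le S\le1$, this matrix is bounded on any interval $0<\tau\le\tau_*$,
uniformly in the momenta.

The coefficient $E_\times$ has no such bound, because $\Delta\sim1/\tau$. This
difficulty is removed by the substitution
\begin{equation}\label{RW}
H_\times=\frac{(b\Psi)'}{b^2\Omega},\qquad
\Psi''+\big[\Omega^2-b\,(b^{-1})''\big]\Psi=0,
\end{equation}
which is valid for any potential (Appendix A). Here $\Psi$ is the Regge-Wheeler
variable.

\subsection{Quantization and power spectra}

At fixed momenta, Eq.~(\ref{eom}) tends exponentially fast to
$Y''+k_1^2Y=0$ as $\eta\to-\infty$. In the anisotropic vacuum, $H_\times$ and
$\Psi$ tend to $e^{-ik_1\eta}/\sqrt{2k_1}$ up to constant phases. The fields $V$
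and $H_+$ begin as two independent oscillators. They are therefore expanded in
two annihilation operators, and the mode function is a matrix:
\begin{equation}\label{vac}
\Y\to\frac{e^{-ik_1\eta}}{\sqrt{2k_1}}\,{\bf 1}\qquad(\eta\to-\infty).
\end{equation}
Their two-point function is $\Y\Y^\dagger$.

On the background (\ref{sol}) we divide the late-time two-point functions by
their common value in isotropic power-law inflation,
\begin{equation}\label{iso}
|Y^{(0)}|^2=\frac{\Gamma(\nu)^2}{4\pi}\Big(\frac2k\Big)^n .
\end{equation}
We call the quotients $\R_V$, $\R_+$, $\R_\times$ and, for the cross spectrum,
$\R_{V+}$. Thus $\R_+=P_+/P_+^{(0)}$, and similarly for $V$ and $H_\times$.

\subsection{Exact treatment of the mode mixing}

For the exponential potential, $\gamma=-\lambda$ gives ${\cal J}=\mu=0$. The
matrix (\ref{E}) then has rank one and constant eigenvectors. The combinations
\begin{equation}
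Y_1=\frac{V+\sqrt\epsilon H_+}{\sqrt{1+\epsilon}},\qquad
Y_2=\frac{H_+-\sqrt\epsilon V}{\sqrt{1+\epsilon}}
\end{equation}
decouple at all times. Each of $Y_1$, $Y_2$ and $Y_\times=H_\times$ obeys
Eq.~(\ref{eom}) with
\begin{gather}
a^2E_I=\frac{n^2}{4}z^{2n-2}e_I,\qquad
e_1=0,\quad e_2=2\sigma-\tfrac12\sigma^2,\quad e_\times=2s-3s^2,\label{eI}\\
\sigma=\frac{4(n-2)\,gk_2^2}{2(n-1)k^2-(n-2)k_2^2z^n}.\nonumber
\end{gather}
A constant rotation preserves the condition (\ref{vac}), so $Y_1$ and $Y_2$
are uncorrelated. In terms of their normalized spectra $\R_1$ and $\R_2$,
\begin{equation}\label{mix}
\R_V=\frac{\R_1+\epsilon\R_2}{1+\epsilon},\qquad
\R_+=\frac{\R_2+\epsilon\R_1}{1+\epsilon},\qquad
\R_{V+}=\frac{\sqrt\epsilon}{1-\epsilon}\,(\R_V-\R_+).
\end{equation}
The last equation is a consistency relation, exact at every momentum.

These formulas also settle the first order in slow roll for other potentials.
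Write $U=U_0\,{\sf u}(\lambda(\phi-\phi_0))$, where ${\sf u}$ and its first
derivative equal 1 at the origin. For $U=m^2\phi^2/2$ one has
${\sf u}(x)=(1+x/2)^2$ and $\lambda/\sqrt2=m/(\sqrt3H_0)$. We expand in
$\lambda$ at fixed $U_0$, $\kappa$, momentum and time, and then take the
late-time limit of each coefficient.

The equations for $a$, $b$ and $\lambda(\phi-\phi_0)$ contain only
$\lambda^2$. Integrating Eq.~(\ref{bg}) gives $\gamma=-\lambda+O(\lambda^3)$,
and hence ${\cal J}=O(\lambda^3)$ and $\mu=O(\lambda^2)$. Equation (\ref{eom})
is therefore independent of ${\sf u}$ through first order. So are its vacuum
solutions, which solve a Volterra equation with an exponentially decaying
kernel. It follows that, \emph{through first order in $m/H_0$, the three
diagonal spectra equal their Kasner-de Sitter values, and}
\begin{equation}\label{first}
\R_{V+}=\frac{m}{\sqrt3H_0}\,(\R_V-\R_+).
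\end{equation}
In fact the diagonal spectra are even in $\lambda$ to all orders, since
$\lambda\to-\lambda$ is the reflection of $\phi$ about $\phi_0$.

This contradicts Eq.~(\ref{old}), and the reason can be located. In
Ref.~\cite{km} the single vector $(V,H_+)\propto(1,1)$ is rotated by the angle
$\theta\simeq m/(\sqrt3H_0)$, which gives amplitudes $1\pm\theta$. This adds
the amplitudes of two independent oscillators coherently. When both columns of
Eq.~(\ref{vac}) are kept, the terms linear in $\theta$ cancel.

\subsection{Exact tensor spectra in the Kasner-de Sitter universe}

For $\epsilon=0$, Eq.~(\ref{RW}) becomes
\begin{equation}\label{RW3}
\Psi''+\big[k_1^2+(1-z^3)(k_2^2+3z)\big]\Psi=0,
\end{equation}
which is regular at the future boundary $z=0$. In Appendix A we construct
$H_+$ from the same function $\Psi$. The late-time values are
\begin{equation}\label{bdry}
H_\times=\frac{\Psi}{k}\Big|_{z=0},\qquad
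H_+=\frac{3(2k_1^2+k_2^2)\Psi-k_2^4\Psi'}
{k^2\sqrt{k_2^8+36k_1^2}}\Big|_{z=0}.
\end{equation}

Set $\eta=0$ at $z=0$ and $\Psi=e^{-ik_1\eta}F/\sqrt{2k_1}$. Then
$(gF_z+2ik_1F)_z+(k_2^2+3z)F=0$. We expand about the horizon, as in
Ref.~\cite{hh}. The vacuum solution is $F=\sum_jc_j(1-z)^j$, with $c_0=1$,
$c_{-1}=0$ and
\begin{equation}
(j+1)(3j+3-2ik_1)c_{j+1}=(3j^2+3j-3-k_2^2)c_j-(j^2-4)c_{j-1}.
\end{equation}
The other finite singular points, $z=e^{\pm2\pi i/3}$, lie at distance $\sqrt3$
from $z=1$. The sums $\Sigma_0=\sum c_j$ and $\Sigma_1=\sum jc_j$ therefore
converge geometrically. \emph{For all $k_1>0$ and $k_2\ge0$,}
\begin{equation}\label{exact}
\R_\times=\frac{k}{k_1}|\Sigma_0|^2,\qquad
\R_+=\frac{\big|(6k_1^2+3k_2^2+ik_1k_2^4)\Sigma_0-k_2^4\Sigma_1\big|^2}
{k\,k_1\,(k_2^8+36k_1^2)} .
\end{equation}

The Wronskian $\Imag(\Psi^*\Psi')=-1/2$ implies
$|\Psi|\,|c\Psi-k_2^4\Psi'|\ge k_2^4/2$ for any real $c$. Equation
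(\ref{bdry}) thus gives the bound
\begin{equation}\label{unc}
\R_+\R_\times\ge\frac{k_2^8}{k_2^8+36k_1^2}.
\end{equation}
When $k_2^4\gg k_1$, a suppression of one polarization forces an enhancement of
the other. The planar spectra of Ref.~\cite{km} have simultaneous minima
$\R_+\simeq\R_\times\simeq\tanh(\pi q/2)$, which this bound excludes.

\section{Non-planar modes}

Fix $0\le\epsilon<1$ and any exponent $0<c<1$. We call a mode non-planar if
$k_1\ge k^c$. As $k\to\infty$, every fixed direction off the symmetry plane is
included. Define
\begin{gather}
{\cal B}_n=-\sin\Big(\frac{\pi n}{2}\Big)\,
\frac{4^{n-2}n^2\,\Gamma(n)^2\,\Gamma(n/2)\,\Gamma(3n/2)}{\pi\,\Gamma(2n)},
\label{Bn}\\
F_n=\frac{2(n-1)(2n-1)-12n^2r+3n(3n+2)r^2}{2(n+1)(2n+1)},\qquad
G=2r-\frac{1+\epsilon}{2}r^2 .\label{Fn}
\end{gather}
In Appendix B we prove that, \emph{uniformly over the non-planar modes,}
\begin{align}
\R_\times&=1+{\cal B}_n(F_n+2r-3r^2)\,k^{-2n}+O(k^{-3n}),\nonumber\\
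\R_+&=1+{\cal B}_n(F_n+G)\,k^{-2n}+O(k^{-3n}),\nonumber\\
\R_V&=1+{\cal B}_n(F_n+\epsilon G)\,k^{-2n}+O(k^{-3n}),\nonumber\\
\R_{V+}&=-\sqrt\epsilon\,{\cal B}_nG\,k^{-2n}+O(k^{-3n}).\label{np}
\end{align}
The anisotropy of the metric decays as $z^n$, but there is no term of order
$k^{-n}$. There is also no oscillating term at any power of $1/k$. The
asymmetry between the polarizations is
\begin{equation}\label{ratio}
\frac{P_+}{P_\times}
=1+\frac{5-\epsilon}{2}\,{\cal B}_n\,\frac{\sin^4\vartheta}{k^{2n}}+O(k^{-3n}).
\end{equation}

For the Kasner-de Sitter universe ${\cal B}_3=63/16$, and the expansion contains
only powers of $k^{-6}$. Up to terms of order $(H_0/k)^{12}$,
\begin{align}
\R_\times&=1+\tfrac{9}{32}\,(20+4r-69r^2)\,(H_0/k)^6,\nonumber\\
\R_+&=1+\tfrac{9}{32}\,(20+4r+71r^2)\,(H_0/k)^6,\nonumber\\
\R_V&=1+\tfrac{9}{32}\,(20-108r+99r^2)\,(H_0/k)^6 .\label{np3}
\end{align}
With $r=1-\cos^2\vartheta$, the last polynomial is
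$11-90\cos^2\vartheta+99\cos^4\vartheta$. This agrees with the test scalar
result, Eq.~(38) of Ref.~\cite{km2}. The two tensor spectra differ from it at
the same order. Equations (\ref{np3}) and (\ref{first}) give the leading
asymmetry and the leading effect of the inflaton mass:
\begin{equation}\label{np4}
\frac{P_+}{P_\times}\simeq1+\frac{315}{8}\Big(\frac{H_0}{k}\Big)^6\sin^4\vartheta,
\qquad
\R_{V+}\simeq-\frac{63}{8}\,\frac{m}{\sqrt3H_0}\,r(4-r)\Big(\frac{H_0}{k}\Big)^6 .
\end{equation}

For an arbitrary potential, Appendix B also shows that at any fixed time
$\tau_*$ the non-planar modes satisfy
\begin{equation}\label{npgen}
2\Omega b^2\,\Y\Y^\dagger={\bf 1}+O(1/k),\qquad
2\Omega b^2|H_\times|^2=1+O(1/k).
\end{equation}
Thus the anisotropic stage leaves no momentum-independent asymmetry in these
modes, even without slow roll.

\section{Planar modes}

We now let $k\to\infty$ with $0<q\le k^{1/2}$. For $c<1/2$ this range overlaps
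that of Sec.~IV, so the two sections cover all directions with $k_1\ne0$.

\subsection{Particle creation for an arbitrary potential}

Define
\begin{equation}\label{ab}
\alpha=\frac{e^{\pi q/2}}{\sqrt{2\sinh\pi q}},\qquad
\beta=\frac{e^{-\pi q/2}}{\sqrt{2\sinh\pi q}},\qquad
\theta_y=k_2y-\frac\pi4 .
\end{equation}
In Appendix C we prove that, \emph{for any potential and at any fixed time
$\tau_*>0$,}
\begin{align}
\sqrt{2k_2ab}\;\Y&=\big(\alpha e^{-i\theta_y}+\beta e^{i\theta_y}\big){\bf 1}
+O\big(\alpha(1+q^2)/k\big),\nonumber\\
\sqrt{2k_2ab}\;H_\times&=\alpha e^{-i\theta_y}-\beta e^{i\theta_y}
+O\big(\alpha(1+q^2)/k\big),\label{bog}
\end{align}
up to constant overall phases. The same estimates hold after applying
$k_2^{-1}\partial_y$.

All three modes have the occupation number $\beta^2=(e^{2\pi q}-1)^{-1}$, but
$\beta$ enters $H_\times$ with the opposite sign. The sign comes from
Eq.~(\ref{RW}). It is $\Psi$ that behaves like a scalar field, and $H_\times$ is
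essentially its time derivative. Reference \cite{km} missed this because
$E_\times$ was expanded there in powers of $gk_2^2/k_1^2$. That ratio passes
through one at $k_2y\simeq q$, which is when the particles are created.

\subsection{Power spectra and polarization}

On the background (\ref{sol}), the solutions (\ref{bog}) can be followed to the
future boundary with an error of the same order (Appendix C). \emph{Uniformly
in $0<q\le k^{1/2}$,}
\begin{equation}\label{pl}
\R_V\simeq\R_+\simeq\coth\pi q+\frac{\cos(2k_2L-\pi\nu)}{\sinh\pi q},\qquad
\R_\times\simeq\coth\pi q-\frac{\cos(2k_2L-\pi\nu)}{\sinh\pi q},
\end{equation}
\emph{with errors $O\big((1+q^2)k^{-1}\coth\pi q\big)$.} Here $q=2k_1/n$, and
$L$ is given by Eq.~(\ref{L}). By Eq.~(\ref{mix}), the cross spectrum is at
most $\sqrt\epsilon$ times this error. At fixed $q$ the phase is determined up
to $O(1/k)$, whereas Ref.~\cite{km} left an uncertainty of $O(k^{1/2})$.

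For $\epsilon=0$ the cosine equals $-\sin(2k_2L)$, and $\R_V$ reproduces the
scalar formula of Refs.~\cite{km,dkp}. In that case Eq.~(\ref{pl}) gives
$\R_+\R_\times\simeq1+\cos^2(2k_2L)/\sinh^2\pi q$. The exact bound (\ref{unc})
is therefore saturated asymptotically at each extremum of the oscillation.

The oscillation cancels in the total tensor power,
$\R_++\R_\times\simeq2\coth\pi q$. It appears in the degree of linear
polarization,
\begin{equation}\label{pol}
\frac{P_+-P_\times}{P_++P_\times}
=\frac{\cos(2k_2L-\pi\nu)}{\cosh\pi q}+O\Big(\frac{1+q^2}{k}\Big).
\end{equation}
Its amplitude is independent of $k_2$ and is not suppressed by slow roll. It
approaches one as $q\to0$.

\section{Conclusion}

We have determined the two-point functions of all three physical perturbations
in the anisotropic vacuum. For an exponential potential the scalar-tensor
mixing is a constant rotation. Its first-order effect, for this or any other
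slow-roll potential, is a cross spectrum. It produces no asymmetry of order
$m/H_0$.

The actual asymmetry is already present for a pure cosmological constant, where
Eq.~(\ref{exact}) gives it at all momenta. Away from the symmetry plane it falls
as $k^{-6}$. Within an angle of order $H_0/k$ from the plane it is of order one,
because the two polarizations are squeezed in orthogonal quadratures.

Our late-time results are valid to all orders in $\epsilon$ for the exponential
potential, and through first order in $m/H_0$ for the quadratic one. For a
general potential, Eqs.~(\ref{npgen}) and (\ref{bog}) describe the modes at a
fixed time, and the later evolution depends on the model. We have worked in
linear theory and assumed the anisotropic vacuum. Backreaction restricts the
limit $q\to0$ \cite{dkp}, and other initial states have been advocated
\cite{bm}. Since the polarization (\ref{pol}) oscillates with $k_2$, a
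projection onto CMB multipoles is needed to decide how much of it could be
observed.

\appendix

\section{On the relation between the two polarizations}

\subsection{On $H_\times$}

Let $\Psi$ solve Eq.~(\ref{RW}) and put $h=(b\Psi)'/b^2$. Then
$h'=-\Omega^2\Psi/b$, so that $(b^2h'/\Omega^2)'+b^2h=0$. With
$h=\Omega H_\times$ this is Eq.~(\ref{eom}), with $a^2E$ equal to
$\Omega b^{-2}(b^2\Omega'/\Omega^2)'$. The relations
\begin{equation}\label{ders}
ab^2\Delta=\kappa,\qquad g'=2a\Delta g,\qquad
\Omega'=a\Delta s\,\Omega,\qquad s'=2a\Delta s(1-s)
\end{equation}
reduce this expression to $a^2\Delta^2s(2-3s)$, as required. At the horizon
$H_\times\to-i\Psi$, so the vacuum normalization is preserved. For $b=1/z$ we
have $\Omega H_\times=z\Psi'+g\Psi$, which gives the first of
Eqs.~(\ref{bdry}).

\subsection{On $H_+$}

Let $\epsilon=0$, $p=k_2^2$ and $N=4k^2-pz^3=4\Omega^2+3pz^3>0$. Equation
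(\ref{eI}) gives $a^2E_2=18pgz^4(N-pg)/N^2$. In terms of $Z=NH_+$,
Eq.~(\ref{eom}) becomes
\begin{equation}
Z''+2g\Big(\frac1z-\frac{3pz^2}{N}\Big)Z'
+\Big(\Omega^2+\frac{9pgz^4}{N}\Big)Z=0 .
\end{equation}
This is equivalent to the system
\begin{equation}\label{sys}
Z'=\tfrac32z^2Z+zNT,\qquad zNT'+\Lambda_1T+\Lambda_2Z=0,
\end{equation}
where $\Lambda_1=4g\Omega^2+\frac32z^3N$ and $\Lambda_2=\Omega^2+\frac94z^4$.
Define
\begin{align}
A&=zN-\tfrac23pg(p+3z),&
B&=g(N-2pg+p^2z^2)+\tfrac16p^2zN,\nonumber\\
t_1&=\tfrac16(p^2-9z^2),&
t_0&=-k_1^2-\tfrac12g(p+3z)-\tfrac14p^2z^2,
\end{align}
and write Eq.~(\ref{RW3}) as $\Psi''=-W\Psi$, with $W=\Omega^2+3zg$. Since a
prime is $-g\,\partial_z$, the following are polynomial identities in $z$,
which are checked by expanding both sides:
\begin{align}
A'+B&=\tfrac32z^2A+zNt_1,&
zN(t_1'+t_0)+\Lambda_1t_1+\Lambda_2A&=0,\nonumber\\
B'-WA&=\tfrac32z^2B+zNt_0,&
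zN(t_0'-Wt_1)+\Lambda_1t_0+\Lambda_2B&=0 .
\end{align}
They state that $Z=A\Psi'+B\Psi$ and $T=t_1\Psi'+t_0\Psi$ solve
Eq.~(\ref{sys}). At the horizon $Z/N\to(p^2/6-ik_1)\Psi$. The normalized vacuum
mode is therefore
\begin{equation}
H_+=\frac{6\,(A\Psi'+B\Psi)}{N\sqrt{p^4+36k_1^2}} .
\end{equation}
At $z=0$ we have $A=-2p^2/3$, $B=4k_1^2+2p$ and $N=4k^2$, which gives the second
of Eqs.~(\ref{bdry}).

\section{On the power spectra of the non-planar modes}

Constants in this appendix are uniform in the direction of the momentum. We
first replace the vacuum mode by a solution that decays along the imaginary $z$
axis, where the expansion in the anisotropy is regular.

\subsection{WKB estimates}

The function $u=bY_I$ obeys $u''+(\Omega^2+{\cal U})u=0$, with
${\cal U}=a^2E_I-b''/b$. Define the adiabatic frequencies and modes by
\begin{equation}
\Omega_0=\Omega,\qquad
\Omega_{j+1}^2=\Omega^2+{\cal U}+\Omega_j^{1/2}\big(\Omega_j^{-1/2}\big)'',\qquad
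u_j=\frac{e^{-i\int\Omega_jd\eta}}{\sqrt{2\Omega_j}} .
\end{equation}
We use the Liouville-Green theorem (Ref.~\cite{olver}, Chap.~6). Suppose that
$\Imag\int\Omega_jd\eta$ does not decrease along a path. Then the solution with
the data of $u_j$ at the start of the path is $u_j(1+\varepsilon)$, where
\begin{equation}\label{LG}
|\varepsilon|,\ |\varepsilon'/\Omega_j|\le e^{\cal V}-1,\qquad
{\cal V}=\int\big|\Omega_{j+1}^2-\Omega_j^2\big|\,\frac{|d\eta|}{|\Omega_j|}.
\end{equation}

Fix a small $z_0>0$. On $z_0\le z<1$, Eqs.~(\ref{eI}) and (\ref{ders}) show that
${\cal U}$, $\Omega'/\Omega$ and all their derivatives are $O(s+g)$. By
induction, $\Omega_{j+1}^2-\Omega_j^2$ and its derivatives are
$O\big((s+g)\Omega^{-2j}\big)$. Since $s\,d\eta\le C\,d\Omega/\Omega$ and
$\int g\,d\eta<1$, we get ${\cal V}=O(k_1^{-2j-1})$ for the path from the
horizon to $z_0$.

Now let $\hat u=b\hat Y$ be the solution with the data of $u_j$ at $z=iz_0$. On
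the straight segment from $iz_0$ to $z_0$ the coefficients are analytic, and
$\Omega_jd\eta=-k[1+O(z_0^n)+O(k^{-2})]dz$. Hence Eq.~(\ref{LG}) applies, with
${\cal V}=O(k^{-2j-1})$.

Given any $M$, the condition $k_1\ge k^c$ lets us choose $j$ so that the
logarithmic derivatives of $u$ and $\hat u$ at $z_0$ agree up to a relative
error $O(k^{-M})$. Both are close to $-i\Omega$. After normalization, the two
solutions thus differ on the real axis by a Bogoliubov transformation whose
negative frequency coefficient is $O(k^{-M})$. The Wronskian condition then
gives
\begin{equation}\label{wr}
|Y_I|^2_{z=0}=\frac{1+O(k^{-M})}{2\Imag Q(0^+)},\qquad
Q=z^{1-n}g\,\frac{\hat Y_z}{\hat Y}.
\end{equation}

For Eq.~(\ref{npgen}), note that both $b\Y$ and $\Psi$ satisfy
\begin{equation}\label{gen}
u''+(\Omega^2+g{\cal W})u=0,
\end{equation}
where the matrix or function ${\cal W}$ is bounded on $(0,\tau_*]$, uniformly in
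the momenta. This follows from the bound on $E$ and from $b''$, $b'^2=O(g)$. If
${\cal W}$ is dropped, the estimate above applies with ${\cal U}=0$, because
$a\Delta=\kappa/b^2$ is smooth and positive. Restoring ${\cal W}$ by variation
of parameters changes the Bogoliubov coefficients by
$O(\int g\,d\eta/\Omega)=O(y(\tau_*)/k)$. Together with Eq.~(\ref{RW}), this
proves Eq.~(\ref{npgen}).

\subsection{Expansion on the imaginary axis}

The function $Q$ obeys $gQ_z=-z^{n-1}Q^2-z^{1-n}(\Omega^2+a^2E_I)$. Put
\begin{equation}
z=\frac{ix}{k},\qquad \delta=e^{i\pi n/2}k^{-n},\qquad
f=\frac{x^\nu K_\nu(x)}{2^{\nu-1}\Gamma(\nu)},\qquad \rho=\frac{f_x}{f}.
\end{equation}
Here $f$ is the isotropic solution. It satisfies $f(0)=1$ and
$f_{xx}=f+(n-1)f_x/x$. Writing $\delta\,Q=x^{1-n}\rho+D$, we obtain
\begin{equation}\label{D}
(f^2D)_x=\frac{f^2}{1-\delta x^n}\Big\{\delta x(1-r-\rho^2)-x^{n-1}D^2
-2\delta x^n\rho D-\frac{n^2}{4}\delta^2x^{n-1}e_I\Big\}.
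\end{equation}
The function $e_I$ is analytic in $z^n=\delta x^n$, with real coefficients. We
solve Eq.~(\ref{D}) inward from $X=kz_0$. The WKB data give
$|D(X)|\le2|\delta|X$ for large $k$.

The function $\rho=-K_{\nu-1}/K_\nu$ is negative and bounded, and it tends to
$-1$. For each $l$ we therefore have
\begin{equation}\label{ker}
\int_x^\infty f(t)^2(1+t)^l\,dt\le C_l\,f(x)^2(1+x)^l .
\end{equation}
Also $|\delta|x^n\le z_0^n$ on $[0,X]$. Consider the integral form of
Eq.~(\ref{D}) on the set $|D|\le C_0|\delta|(1+x)$. By Eq.~(\ref{ker}), it maps
this set into itself for a suitable $C_0$ and small $z_0$, with Lipschitz
constant $O(C_0z_0^n)$. It is then a contraction, so $D$ obeys this bound.

The boundary term $D(X)f(X)^2/f(x)^2$ is exponentially small for $x\le X/2$. For
$x\ge X/2$ we have $|\delta|x^n\ge(z_0/2)^n$. The boundary term is thus bounded
by any power of $|\delta|$ times a polynomial in $x$. Substituting the bound on
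$D$ repeatedly into Eq.~(\ref{D}) and using Eq.~(\ref{ker}) gives, for every $M$,
\begin{equation}
D=\sum_{l=1}^{M}\delta^lD_l(x)+O\big(|\delta|^{M+1}(1+x)^{m_M}\big)
\end{equation}
for some exponent $m_M$. The $D_l$ are real and polynomially bounded, and they
solve Eq.~(\ref{D}) order by order.

Near $x=0$, the coefficients of Eq.~(\ref{D}) are analytic in the sector
$-\pi/2\le\arg x\le0$ and continuous at its vertex. The value $D(0)$ is
therefore also the limit along the real $z$ axis. The term $x^{1-n}\rho/\delta$
in $Q$ gives the isotropic spectrum (\ref{iso}), so Eq.~(\ref{wr}) yields the
asymptotic series
\begin{equation}\label{series}
\frac1{\R_I}\sim1+\frac{2^n\Gamma(\nu)^2}{2\pi}
\sum_{l\ge1}\sin\Big(\frac{(l-1)\pi n}{2}\Big)D_l(0)\,k^{-ln}.
\end{equation}
The term $l=1$ always vanishes. For $n=3$, all terms with odd $l$ vanish.

\subsection{The leading coefficient}

At first order, $(f^2D_1)_x=\chi:=x[(1-r)f^2-f_x^2]$. Its polynomially bounded
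solution is
\begin{equation}
D_1=\xi_1x^2(1-\rho^2)+\xi_2\Big(x\rho-\frac n2\Big),\qquad
\xi_1=\frac{2-r}{2(n+1)},\quad \xi_2=\frac{n-1-nr}{n+1}.
\end{equation}
At second order, with $e_I^0=e_I|_{z=0}$ and $I_0=\int_0^\infty x^{n-1}f^2dx$,
\begin{equation}
D_2(0)=\frac{n^2}{4}e_I^0I_0-{\cal I},\qquad
{\cal I}=\int_0^\infty\big[x^n\chi-x^{n-1}f^2D_1^2-2x^n\rho f^2D_1\big]dx .
\end{equation}
One checks that $x^{n-1}D_1=\ell_x-x^n\rho$, where
$\ell=x^n(\xi_1x\rho-\xi_2/2)$. Integrating the $D_1^2$ term by parts gives
${\cal I}=\int[(x^n+\ell)\chi-x^n\rho f^2D_1]dx$. The terms cubic in $f_x$
cancel, leaving
\begin{equation}
{\cal I}=\Big(1-\frac{\xi_2}{2}\Big)\big[(1-r)I_1-I_2\big]
+\frac{n+2}{2}\,r\xi_1I_1-\xi_2I_2-\frac{n^2}{4}\xi_2I_0 ,
\end{equation}
where $I_1=\int x^{n+1}f^2dx$ and $I_2=\int x^{n+1}f_x^2dx$. The derivatives of
$x^{n+1}ff_x$ and $x^{n+2}f_x^2$ integrate to zero, which gives
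$I_1+I_2=n^2I_0$ and $3nI_2=(n+2)I_1$. Hence
\begin{equation}
I_1=\frac{3n^3I_0}{2(2n+1)},\qquad I_2=\frac{n^2(n+2)I_0}{2(2n+1)},\qquad
D_2(0)=\frac{n^2}{4}I_0\,(F_n+e_I^0),
\end{equation}
with $F_n$ as in Eq.~(\ref{Fn}). The standard Mellin transform of $K_\nu^2$
gives
\begin{equation}
I_0=\frac{2^{n-1}\,\Gamma(n)^2\,\Gamma(3n/2)}{\Gamma(2n)\,\Gamma(n/2)} .
\end{equation}
Equation (\ref{series}) then becomes
$\R_I=1+{\cal B}_n(F_n+e_I^0)k^{-2n}+O(k^{-3n})$. Finally $e_1^0=0$,
$e_2^0=(1+\epsilon)G$ and $e_\times^0=2r-3r^2$. Inserting these in
Eq.~(\ref{mix}) proves Eq.~(\ref{np}).

\section{On the power spectra of the planar modes}

\subsection{From the horizon to a fixed time}

In Eq.~(\ref{gen}) put $w=g^{1/4}u$ and use $y$ as the variable. The ratio
$\sqrt g/(\kappa y)$ is smooth, even and positive, and it equals 1 at $y=0$.
Therefore
\begin{equation}\label{w}
w_{yy}+\Big[k_2^2+\frac{q^2+1/4}{y^2}+R(y)\Big]w=0,\qquad |R|\le C(1+q^2),
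\end{equation}
on $0<y\le y(\tau_*)$. In the mixed sector $R$ is a matrix.

Let $w_\pm(x)$, with $x=k_2y$, be the solutions for $R=0$ that tend to
$e^{\pm ix}$. Their Volterra equations show that
$w_\pm=e^{\pm ix}[1+O((1+q^2)/x)]$ for $x\gtrsim1+q^2$, and the corresponding
estimate holds for the derivatives. Since $P(x)=1+(q^2+1/4)/x^2$ decreases, the
quantity $|w_\pm|^2+|\partial_xw_\pm|^2/P$ increases with $x$. Its limit is 2,
so $|w_\pm|^2\le2$ for all $x$ and $q$.

Write $w=A_-w_-+A_+w_+$ by variation of parameters. The bound just obtained
gives $|\partial_yA|\le C(1+q^2)|A|/k_2$. By Gronwall's inequality, $A_\pm$ have
limits at $y=0$ and differ from them by $O\big(|A(0)|(1+q^2)/k_2\big)$
throughout the interval. The vacuum condition fixes these limits to be the
coefficients of
\begin{equation}
\sqrt{\frac{\pi y}{2\sinh\pi q}}\,J_{-iq}(k_2y)
=\frac{\alpha e^{i\pi/4}w_-+\beta e^{-i\pi/4}w_+}{\sqrt{2k_2}},
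\end{equation}
times the unit matrix in the mixed sector. This proves the first line of
Eq.~(\ref{bog}), and the same formula for $\sqrt{2k_2}\,g^{1/4}\Psi$.

At $\tau_*$ we have $\Omega=k_2\sqrt g\,[1+O(q^2/k^2)]$. Let $w=g^{1/4}\Psi$.
Equation (\ref{RW}) and the relation $h'=-\Omega^2\Psi/b$ give, within the same
error,
\begin{equation}
\sqrt{ab}\,H_\times\simeq w_y/k_2,\qquad
k_2^{-1}\partial_y\big(\sqrt{ab}\,H_\times\big)\simeq-w .
\end{equation}
The derivative reverses the relative sign of the two exponentials. This proves
the second line of Eq.~(\ref{bog}).

\subsection{From a fixed time to the future boundary}

On the background (\ref{sol}), let $\zeta=L-y$ and $v=\sqrt{ab}\,Y_I$. Near
$\zeta=0$, $\sqrt{ab}$ is $\zeta^{1/2-\nu}$ times an analytic function of
$\zeta^n$ with value 1 at the origin. For $\tau\ge\tau_*$, both $1/g$ and
$b^2E_I$ are bounded. Hence
\begin{equation}
v_{\zeta\zeta}+\Big[k_2^2-\frac{\nu^2-1/4}{\zeta^2}+\tilde R\Big]v=0,\qquad
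|\tilde R|\le C(1+q^2).
\end{equation}
For $\tilde R=0$ the solutions are
${\sf h}(x)=\sqrt{\pi x/2}\,H_\nu^{(1)}(x)$ and its conjugate, where now
$x=k_2\zeta$.

Let $\hat x=x/(1+x)$ and $\varpi(x)=\hat x^{1/2-\nu}$. The bounds
$\sqrt x\,|J_\nu|\le C\hat x^{1/2+\nu}$ and
$\sqrt x\,|H^{(1)}_\nu|\le C\varpi$ show that the Green function for
propagation from $x'$ to $x<x'$ is at most $C\varpi(x)/[k_2\varpi(x')]$.
Gronwall's inequality applied to $v/\varpi$ then shows that $\tilde R$ changes
$\sqrt{2k_2}\,v/\varpi$ by $O\big(\alpha(1+q^2)/k\big)$, uniformly down to
$\zeta=0$.

At $\tau_*$ we have ${\sf h}=e^{i(x-\pi\nu/2-\pi/4)}[1+O(1/k)]$. As $x\to0$,
${\sf h}\simeq-i\pi^{-1/2}\Gamma(\nu)(2/x)^{\nu-1/2}$. Continuing
Eq.~(\ref{bog}) with these forms and dividing by Eq.~(\ref{iso}), we find
\begin{equation}
\R_I^{1/2}=\big|\alpha e^{-i\Theta}\pm\beta e^{i\Theta}\big|
+O\big(\alpha(1+q^2)/k\big),\qquad \Theta=k_2L-\frac{\pi\nu}{2}.
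\end{equation}
The upper sign applies to $Y_1$ and $Y_2$, and the lower sign to $H_\times$.
Since $\alpha^2+\beta^2=\coth\pi q$ and $2\alpha\beta=1/\sinh\pi q$, squaring
and using Eq.~(\ref{mix}) gives Eq.~(\ref{pl}).

\end{document}
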